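\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title{\textsc{A Short Proof of the Linear Lower Bound\\ for Online Unit Clustering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online \textsc{Unit Clustering}, points of $\RR^d$ are revealed one at a time, and each must be
placed irrevocably in a cluster of $L_\infty$-diameter at most one; the cost is the number of clusters.
Dumitrescu and T\'oth proved that every algorithm for this problem, deterministic or randomized,
has competitive ratio $\Omega(d)$.

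We give a short proof of their theorem, with the explicit bound $d/3$. On our input, each time
an algorithm adds a point to an existing cluster, it loses the use of that cluster with probability
at least $1/2$. The bound then follows by counting points. The same argument gives $\Omega(d)$ for
points in $\{-1,0,1\}^d$.

We also give a short proof of their lower bound of $2^d$ for online \textsc{Unit Covering},
and extend it from deterministic to randomized algorithms.
\end{abstract}

\section{Introduction} \label{sec:intro}

Grouping points into few sets of bounded size is a basic task in geometric optimization.
We consider two online forms of this task in $\RR^d$ under the $L_\infty$ norm.
In both, a point must be served before the next one is seen.

\begin{problem}
\textsc{Unit Clustering}. Assign each arriving point to an existing cluster or to a new one,
keeping the diameter of every cluster at most $1$. Assignments are final. Minimize the number of clusters.
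\end{problem}

\begin{problem}
\textsc{Unit Covering}. Maintain a family of axis-parallel unit cubes whose union contains all points
seen so far. A cube, once placed, is never moved or removed. Minimize the number of cubes.
\end{problem}

The two problems have the same offline optimum, $\opt(\sigma)$, on every input sequence $\sigma$.
Write $\alg(\sigma)$ for the cost of an online algorithm. Its \emph{competitive ratio} is
$\sup_\sigma \EE[\alg(\sigma)]/\opt(\sigma)$, where the expectation is over its random bits, if any.
All our inputs are chosen without looking at the algorithm's moves. The lower bounds therefore hold
against an oblivious adversary, and hence also against an adaptive one.

\paragraph{Related previous work.}
Online \textsc{Unit Covering} goes back to Charikar et al.~\cite{CCFM04}, and online
\textsc{Unit Clustering} to Chan and Zarrabi-Zadeh~\cite{CZ09}. Using the cells of a fixed unit grid
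gives ratio $2^d$ for both problems. For clustering, this was lowered to $\frac56\cdot 2^d$ by combining
the algorithm of Ehmsen and Larsen~\cite{EL13} for the line with a lifting method from~\cite{CZ09}.

Epstein and van Stee~\cite{ES10} proved randomized lower bounds of $3/2$ on the line and $11/6$ in the
plane for clustering, and asked whether the ratio must grow with the dimension.
Dumitrescu and T\'oth~\cite[Theorem~1]{DT22} answered this with a lower bound of $\Omega(d)$ for
deterministic and randomized algorithms. Theirs is the only earlier proof of this bound that we know of.
For integer points, they gave a randomized algorithm with ratio $O(d^2)$; Nagy-Gy\"orgy~\cite{Na23}
notes a randomized lower bound of $4/3$ in $\ZZ$.

For covering, Dumitrescu and T\'oth~\cite[Theorem~2]{DT22} showed that no deterministic algorithm beats
$2^d$. This also follows from a bound in terms of illumination numbers due to Dumitrescu, Ghosh, and
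T\'oth~\cite{DGT20}; see also~\cite{DJKS23}. The randomized case was settled for $d=1$ in~\cite{CZ09}
and left open for higher dimensions in~\cite{DT22}.

\paragraph{Notation and terminology.}
Distances are measured in the $L_\infty$ norm. We write $[K]=\{1,\ldots,K\}$, and $p_i$ for the $i$th
coordinate of a point $p$. The first point of a cluster \emph{opens} it, and every other point of the
cluster \emph{joins} it.

\paragraph{Contributions.}
The following lower bounds on the competitive ratio hold for deterministic and randomized algorithms alike.
The proofs use no results from the literature.
\begin{enumerate}[(i)]
\item A bound of $d/3$ for \textsc{Unit Clustering} in $\RR^d$
(Theorem~\ref{thm:main} in Section~\ref{sec:clustering}).
This is the main theorem of~\cite{DT22}, with an explicit constant; its short proof is the purpose of this paper.

\item A bound of $\lfloor d/2\rfloor/3$ for \textsc{Unit Clustering} in $\ZZ^d$
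(Theorem~\ref{thm:integer} in Section~\ref{sec:integer}).

\item The tight bound of $2^d$ for \textsc{Unit Covering} in $\RR^d$
(Theorem~\ref{thm:covering} in Section~\ref{sec:covering}).
This answers Questions~3 and~4 of~\cite{DT22}.
\end{enumerate}

\paragraph{Comparison with the earlier proof.}
The outline of our clustering adversary is due to Dumitrescu and T\'oth~\cite{DT22}: present a large grid
in every round, and disclose a hidden near-optimal solution one coordinate at a time, so that clusters
which disagree with it become useless. On the line, the idea of punishing a wrong pairing of points
appears already in~\cite{CZ09,ES10}.

In~\cite{DT22}, a cluster can take up to $2^d$ points in a round, and it may be flat in any given direction.
The proof therefore sorts clusters into small and big ones by the sizes of their projections, with a
threshold that depends on the assumed competitive ratio. It then shows that big clusters hold many
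of the points and have full extent in many directions, and attacks a random direction.

Two changes to the input make these steps unnecessary. First, our grids have spacing~$2$, so a cluster takes at
most one point per round. Second, the grid of round $i$ is shifted by $1$ in coordinate~$i$.
Every cluster that is reused in that round thus has full extent in the very direction that is
disclosed next.

\section{Lower bound for online \textsc{Unit Clustering} in $\RR^d$} \label{sec:clustering}

\begin{theorem} \label{thm:main}
For every $d\geq 1$, every deterministic or randomized online algorithm for \textsc{Unit Clustering}
in $\RR^d$ under the $L_\infty$ norm has competitive ratio at least $d/3$.
\end{theorem}

\begin{proof}
Fix a positive integer $K$, and choose independent uniform signs $s_1,\ldots,s_d\in\{-1,1\}$.
In round $i=1,\ldots,d$, present the points of
\[
S_i=\{2,4,\ldots,2K\}^d+\Bigl(\frac{s_1}{2},\ldots,\frac{s_{i-1}}{2},\,1,\,0,\ldots,0\Bigr)
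\]
in lexicographic order. There are $n=dK^d$ points in all, and two points of the same round are at
distance at least $2$. The $i$th coordinate of a point is an even integer before round $i$,
an odd integer in round $i$, and an element of $s_i/2+2\ZZ$ after round $i$.

\paragraph{The offline cost.}
Every $i$th coordinate has the form $2k$, $2k+1$, or $2k+s_i/2$ with $k\in[K]$.
These numbers are covered by the $K+1$ unit intervals with endpoints $2\ell$ and $2\ell+s_i$, for $\ell\in[K+1]$.
Products of these intervals cover the input, so $\opt\leq (K+1)^d$.

\paragraph{The online cost.}
Fix the random bits of the algorithm, if it has any. Exactly $n-\alg$ points join a cluster.
Suppose that $q\in S_i$ joins a cluster $C$ that was opened by $p$. Then $p$ comes from an earlier round,
so $p_i$ is even, $q_i$ is odd, and $q_i-p_i=\pm1$. Call $q$ \emph{bad} if $q_i-p_i=-s_i$.

\emph{A joining point is bad with probability $1/2$.}
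Indeed, everything up to the end of round $i$ is determined by $s_1,\ldots,s_{i-1}$, including which
points $q$ join and their values $q_i-p_i$. The sign $s_i$ is independent of all this.

\emph{A bad point is the last point of its cluster.}
Indeed, no other point of round $i$ is within distance $1$ of $q$. If a point $r$ of a later round
joined $C$, then $r_i$ would lie between the consecutive integers $p_i$ and $q_i=p_i-s_i$.
As $r_i\in s_i/2+2\ZZ$, it could only be their midpoint $p_i-s_i/2$.
But this midpoint is not in $s_i/2+2\ZZ$, since $p_i$ is even.

Each cluster thus contains at most one bad point, and linearity of expectation gives
\begin{equation} \label{eq:count}
\EE[\alg]\ \geq\ \EE[\text{number of bad points}]\ =\ \frac{n-\EE[\alg]}{2},
\qquad\text{that is,}\qquad \EE[\alg]\geq \frac n3.
\end{equation}

The bound $\EE[\alg]\geq n/3$ persists when we also average over the random bits. Hence, for some fixed choice of
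signs, the expected cost of the algorithm is at least $dK^d/3$ (this is the easy direction of Yao's
principle~\cite{Ya77}). Its competitive ratio is therefore at least $\frac d3\bigl(\frac{K}{K+1}\bigr)^d$.
Let $K\to\infty$.
\end{proof}

The theorem remains true if an additive constant is allowed in the definition of competitiveness:
a guarantee $\EE[\alg]\leq\varrho\cdot\opt+c$ gives $dK^d/3\leq\varrho(K+1)^d+c$ for all $K$,
and so $\varrho\geq d/3$.

\section{Lower bound for online \textsc{Unit Clustering} in $\ZZ^d$} \label{sec:integer}

Spending two coordinates on each sign removes the need for half-integers and for the limit.

\begin{theorem} \label{thm:integer}
For every $d\geq 2$, every deterministic or randomized online algorithm for \textsc{Unit Clustering}
in $\ZZ^d$ under the $L_\infty$ norm has competitive ratio at least $\lfloor d/2\rfloor/3$,
even if all points lie in $\{-1,0,1\}^d$.
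\end{theorem}

\begin{proof}
Let $m=\lfloor d/2\rfloor$. View a point as a list of $m$ pairs of coordinates; if $d$ is odd, set
the remaining coordinate to $0$. Choose independent uniform signs $s_1,\ldots,s_m$, and let
\[
A=\{\pm(1,0)\},\qquad B=\{\pm(0,1)\},\qquad D_i=\{\pm(1,s_i)\}.
\]
In round $i=1,\ldots,m$, present $S_i=D_1\times\cdots\times D_{i-1}\times B\times A^{m-i}$ in lexicographic
order. There are $n=m2^m$ points, and two points of the same round are at distance $2$.
The set $A\cup B\cup D_i$ is covered by the two unit squares that have the origin and a point of $D_i$
as opposite corners. Taking products yields $\opt\leq 2^m$.

Fix the random bits of the algorithm, and suppose that $q\in S_i$ joins a cluster opened by $p$.
Since $p$ comes from an earlier round, the $i$th pairs of $p$ and $q$ are $(a,0)$ and $(0,b)$ for some
$a,b\in\{-1,1\}$. Call $q$ \emph{bad} if $ab\neq s_i$. Rounds $1,\ldots,i$ do not depend on $s_i$, so a joining
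point is bad with probability $1/2$.

A point of a later round has $i$th pair $(c,cs_i)$ with $c=\pm1$. It can be within distance $1$ of both $p$ and
$q$ only if $c=a$ and $cs_i=b$, which forces $ab=s_i$. So a bad point is again the last point of its cluster,
and~\eqref{eq:count} applies. Averaging as before gives a fixed input with
$\EE[\alg]\geq m2^m/3\geq (m/3)\,\opt$.
\end{proof}

\section{Lower bound for online \textsc{Unit Covering} in $\RR^d$} \label{sec:covering}

As in~\cite{DT22}, we present vertices of growing cubes whose side lengths approach $1$.
We present all the vertices in each round, and let the cubes grow at random. Random nested
subdivisions are a standard source of online lower bounds; see~\cite{DMS24} for a geometric example.

\begin{theorem} \label{thm:covering}
For every $d\geq 1$, every deterministic or randomized online algorithm for \textsc{Unit Covering}
in $\RR^d$ under the $L_\infty$ norm has competitive ratio at least $2^d$.
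\end{theorem}

\begin{proof}
Let $N=2^d$, let $M\geq 2$ be an integer, and put $I_0=[0,1]$. In round $t=1,\ldots,N$, cut $I_{t-1}$ into $M$
closed intervals of equal length, and choose one of them, $I_t=[a_t,b_t]$, uniformly at random.
Present the $N$ vertices of the cube $Q_t=[b_t,a_t+1]^d$ in lexicographic order.
Since $Q_1\subset\cdots\subset Q_N$ and $Q_N$ has side length less than $1$, we have $\opt=1$.

Fix the random bits of the algorithm. Let $F_t$ be the event that it starts round $t$ with fewer than $N$ cubes
and places no cube in that round. If $F_t$ occurs, one of its old cubes, say $u+[0,1]^d$, contains two vertices
of $Q_t$. In a coordinate $j$ where these vertices differ, we have $u_j\leq b_t$ and $a_t+1\leq u_j+1$,
that is, $u_j\in I_t$. The old cubes supply fewer than $dN$ numbers $u_j$, all fixed before $I_t$ is chosen,
and each lies in at most two of the $M$ candidate intervals. Hence $\Pr[F_t]\leq 2dN/M$.

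If $\alg<N$, then no cube is placed in at least one of the $N$ rounds, so some $F_t$ occurs.
Therefore $\EE[\alg]\geq N(1-2dN^2/M)$. Averaging over the random bits gives a fixed input on which
the expected cost is at least this large. Let $M\to\infty$.
\end{proof}

\section{Conclusions} \label{sec:conclusion}

The linear lower bound for \textsc{Unit Clustering} comes down to one fact: on a suitable input, every reuse
of a cluster is a guess of a fair coin, and a cluster cannot grow after a wrong guess.
Each coin uses up one or two coordinates, so our constructions give nothing beyond linear growth.
For \textsc{Unit Covering} in $\RR^d$, Theorem~\ref{thm:covering} shows that the fixed grid is optimal even among
randomized algorithms. Two gaps remain for clustering. The first was pointed out in~\cite{DT22}.

\begin{question}
Does the optimal competitive ratio of \textsc{Unit Clustering} in $\RR^d$ grow faster than linearly in $d$?
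\end{question}

\begin{question}
By Theorem~\ref{thm:integer} and the algorithm of~\cite{DT22}, the optimal randomized ratio of
\textsc{Unit Clustering} in $\ZZ^d$ lies between $\Omega(d)$ and $O(d^2)$. What is its order of growth?
\end{question}

\begin{thebibliography}{99}

\bibitem{CZ09}
Timothy M. Chan and Hamid Zarrabi-Zadeh,
A randomized algorithm for online unit clustering,
\emph{Theory Comput. Syst.} \textbf{45(3)} (2009), 486--496.

\bibitem{CCFM04}
Moses Charikar, Chandra Chekuri, Tom\'as Feder, and Rajeev Motwani,
Incremental clustering and dynamic information retrieval,
\emph{SIAM J. Comput.} \textbf{33(6)} (2004), 1417--1440.

\bibitem{DJKS23}
Minati De, Saksham Jain, Sarat Varma Kallepalli, and Satyam Singh,
Online geometric covering and piercing,
arXiv:2305.02445, 2023.

\bibitem{DMS24}
Minati De, Ratnadip Mandal, and Satyam Singh,
New lower bound and algorithms for online geometric hitting set problem,
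arXiv:2409.11166, 2024.

\bibitem{DGT20}
Adrian Dumitrescu, Anirban Ghosh, and Csaba D. T\'oth,
Online unit covering in Euclidean space,
\emph{Theoret. Comput. Sci.} \textbf{809} (2020), 218--230.

\bibitem{DT22}
Adrian Dumitrescu and Csaba D. T\'oth,
Online unit clustering and unit covering in higher dimensions,
\emph{Algorithmica} \textbf{84} (2022), 1213--1231; arXiv:1708.02662.

\bibitem{EL13}
Martin R. Ehmsen and Kim S. Larsen,
Better bounds on online unit clustering,
\emph{Theoret. Comput. Sci.} \textbf{500} (2013), 1--24.

\bibitem{ES10}
Leah Epstein and Rob van Stee,
On the online unit clustering problem,
\emph{ACM Trans. Algorithms} \textbf{7(1)} (2010), 1--18.

\bibitem{Na23}
Judit Nagy-Gy\"orgy,
On the advice complexity of online unit clustering,
arXiv:2309.14730, 2023.

\bibitem{Ya77}
Andrew Chi-Chih Yao,
Probabilistic computations: Toward a unified measure of complexity,
in \emph{Proc. 18th IEEE Symposium on Foundations of Computer Science (FOCS)}, 1977, pp.~222--227.

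\end{thebibliography}
\end{document}
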